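\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{\bf On the Gaussian Structure of Stationary States\\ of a Generic Harmonic Crystal}
\author{Claude}
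\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an infinite harmonic crystal on $\Z^d$, $d\ge1$, with a generic exponentially decaying interaction. We study the measures of finite mean energy density which are invariant under the translations and under the dynamics. We prove that every such measure is a mixture of Gaussian measures, and that it is Gaussian if it is ergodic and has a spectral density. No mixing condition, entropy condition or higher moment is assumed. As an application, the convergence to a Gaussian equilibrium, along a set of times of density one, is derived from conditions on the second and fourth moments of the initial measure alone.
\end{abstract}

\section{Introduction}

This paper deals with the classification of the stationary states of the infinite harmonic crystal
\begin{equation}\label{eq}
\ddot u(x,t)=-\sum_{y\in\Z^d}V(x-y)u(y,t),\qquad x\in\Z^d,\quad d\ge1.
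\end{equation}
A {\it state} is a translation-invariant probability measure on the phase space with a finite mean energy density. The energy of each normal mode of (\ref{eq}) is conserved, and therefore each distribution of energy among the modes gives a Gaussian stationary state, the generalized Gibbs ensemble. The ergodic hypothesis for (\ref{eq}) asks whether these states and their mixtures are the only ones.

Our main result answers the question for a generic interaction $V$, in every dimension. Every stationary state is a mixture of Gaussian measures. A stationary state is itself Gaussian if it is ergodic with respect to the space-time translations and has a spectral density, or if it is weakly mixing in space. We deduce that the distribution $\mu_t$ of a random solution satisfies
\begin{equation}\label{conv}
\mu_t\rightharpoonup\mu_\infty
\end{equation}
along a set of times of density one, with a Gaussian $\mu_\infty$, as soon as the initial cumulants of orders two and four are summable.

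The ergodic properties of the Gaussian stationary states were studied in \cite{LL,SL}. The convergence (\ref{conv}), as $t\to\infty$, was proved in \cite{BPT} for $d=1$, in \cite{DKS} for all $d$, and in \cite{DK} for a crystal coupled to a field. These three papers assume a Rosenblatt or Ibragimov--Linnik mixing condition with a rate, and so identify the stationary states within this class. For the ideal gas, Eyink and Spohn \cite{ES} replaced mixing by the finiteness of the particle, energy and entropy densities. It is pointed out in \cite[Section~1]{DKS} that no result of such generality was available for the crystal. Recently, Bj\"orklund \cite{Bj} obtained Gaussian limits for Fourier transforms of stationary random measures under completely positive entropy, and showed that they can fail at zero entropy.

In ergodic theory, the closest result is the theorem of Foia\c{s} and Str\u{a}til\u{a} \cite{FS}: an ergodic process with a continuous spectral measure on a Kronecker set is Gaussian. Parreau \cite{Par} extended it to independent Helson sets. The dispersion surface of a crystal is an analytic hypersurface with many additive relations, so these theorems do not apply to it. Our result also shows that, for a generic lattice Hamiltonian, the only weakly mixing random eigenfunctions are the Gaussian random waves of Berry's type (Corollary~\ref{berry}; cf.\ \cite{Be,ABL}).

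Let us describe the strategy of the proof. We regard a stationary solution as a random field on $\Z^{d+1}$ with spectrum on the dispersion surface, and call it a wave. There are three steps.

\smallskip\noindent
{\bf I.} For generic $V$, every ergodic wave $a$ with continuous spectrum can be written as $a=a'+w$, where $a'=E[a|Y]$ for an auxiliary ergodic system $Y$, and $w$ is small, nonzero, and conditionally of infinite rank. Otherwise the samples of $a$ would have only $R^C$ essentially different patterns in a ball of radius $R$. These patterns determine a part of the dispersion surface with precision $1/R$, which is possible only for a negligible set of interactions.

\smallskip\noindent
{\bf II.} The conditional covariance of $w$ given $Y$ is almost periodic. This is proved by induction on the dimension of the spectrum.

\smallskip\noindent
{\bf III.} Iterating Step I, we represent the wave as a martingale with small increments. We verify the Lindeberg condition, and Step II then gives the Gaussian law.

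\smallskip
Several tools come from earlier work. A small bad part of the spectrum is removed by continuity in $L^2$, as in \cite{DKS,DK}. Step I uses a version of the velocity averaging lemma \cite{GLPS,Ge}. In Step II we show that a nonnegative density, whose gradient is the divergence of a small field, is almost constant. This use of the weak type $(1,1)$ inequality follows De Philippis and Rindler \cite{DR}. We apply it to matrix-valued densities by means of Parcet's theorem \cite{Pa}.

Some restriction on $V$ is necessary (Remark~\ref{ex}). Our exceptional set is meagre, and is null for independent random coupling constants, but it is not explicit. In particular, we do not decide the question for the nearest neighbor crystal. We treat one-component crystals with $\hat V>0$.

The results are stated in Section 2. Section 3 contains the reduction to a regular part of the spectrum, and Section 4 the estimates of the local energy. Steps {\bf I}, {\bf II} and {\bf III} occupy Sections 5, 6 and 7, and Section 8 completes the proofs. The genericity arguments are collected in Appendices A and B.

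\section{Main results}

\subsection{Notation}

Fix $\kappa_0>0$. Let $\mathcal V$ be the Banach space of real even functions $V$ on $\Z^d$ with $\sum_x e^{\kappa_0|x|}|V(x)|<\infty$. Let $\mathcal V_+$ be the open subset on which $\hat V(k)=\sum_xV(x)e^{ik\cdot x}>0$ for all $k\in\T^d=\R^d/2\pi\Z^d$, and write $\omega=\hat V^{1/2}$. The phase space is the Hilbert space of pairs $(u,\dot u)$ with $\sum_x(1+|x|^2)^{\alpha}(u(x)^2+\dot u(x)^2)<\infty$, where $\alpha<-d/2$. Equation (\ref{eq}) defines a continuous linear flow in this space \cite{DKS}. A {\it state} is a translation-invariant Borel probability measure with $E(u(0)^2+\dot u(0)^2)<\infty$. It is {\it stationary} if it is invariant under the flow.

\begin{definition}
A subset of $\mathcal V$ is {\it negligible} if it is covered by countably many analytic (Suslin) sets $\mathcal B$ with the following property. There is a finite-dimensional space $W\subset\mathcal V$ of finitely supported functions such that, for every $V$, the set $\mathcal B\cap(V+W)$ is meagre and Lebesgue null in $V+W$.
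\end{definition}

This is a variant of the shy sets of \cite{HSY}. A negligible set is meagre, by the Kuratowski--Ulam theorem. By Fubini's theorem, it has probability zero for any random element of $\mathcal V$ whose coordinates $V(x)=V(-x)$ are independent and have densities.

\subsection{Main theorems}

\begin{thmA}
Let $d\ge1$. For all $V\in\mathcal V_+$ outside a negligible set, every stationary state $\mu$ of (\ref{eq}) has the following properties.\\
(i) $\mu$ is a mixture of Gaussian measures.\\
(ii) If $\mu$ is ergodic with respect to the space-time translations, and the spectral measure of $u(\cdot,0)$ is absolutely continuous, then $\mu$ is Gaussian.\\
(iii) If $\mu$ is weakly mixing with respect to the space translations, then $\mu$ is Gaussian.
\end{thmA}

The mixture in (i) is taken over the ergodic components and over the phases of the almost periodic modes. The Gaussian measures occurring in it need not be centered or translation-invariant.

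\begin{thmB}
Let $V$ be as in Theorem A. Let $\mu_0$ be a state with zero mean and finite fourth moments. Assume that the cumulants of $(u,\dot u)$ of orders two and four are absolutely summable when one of the lattice points is fixed. Then (\ref{conv}) holds as $t\to\infty$ along a set of density one, and $\mu_\infty$ is a Gaussian stationary state.
\end{thmB}

\begin{cor}\label{berry}
Let $V$ be as in Theorem A and $\lambda\in\R$. Every weakly mixing stationary real random field $\phi$ on $\Z^d$ with finite variance which solves $V*\phi=\lambda\phi$ is Gaussian.
\end{cor}

\begin{remark}\label{ex}
Let $d=2$ and $\omega(k)=\omega_1(k_1)+\omega_2(k_2)$, where $\omega_j=2+\cos k_j$. Let $\alpha_j(x_j,t)$, $j=1,2$, be obtained by applying the multipliers $e^{it\omega_j}$ to independent complex Gaussian white noises on $\Z$. Then $u={\rm Re}(\alpha_1\alpha_2)$ defines a non-Gaussian stationary state which satisfies the hypotheses of (ii).
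\end{remark}

\subsection{Waves}

Rescaling the time by an integer factor, we may assume that $\hat V<1$. Put $D=d+1$ and write $p=(k,p_0)\in\T^D$. Fix a smooth even function $q$ on $\T$ with $q(p_0)=p_0^2$ for $|p_0|\le2$ and $q\ge4$ elsewhere. Set
\[
P_V(p)=q(p_0)-\hat V(k),\qquad \Sigma=\{P_V=0\}=\{p_0=\pm\omega(k)\}.
\]
Put $r=2D+1$. In Appendix A we show that the following conditions hold outside a negligible set. We assume them from now on.

\smallskip\noindent
{\bf E1.} Any $r+1$ distinct translates $\kappa+\Sigma$, $\kappa\in\T^D$, have an at most countable intersection.

\noindent
{\bf E2.} The set $\Sigma\cap(\kappa+\Sigma)$ has zero surface measure for every $\kappa\ne0$.

\smallskip\noindent
In {\bf E1}, ``distinct'' refers to the vectors $\kappa$. This condition implies that $\Sigma$ contains no segment, and that
\begin{equation}\label{overlap}
\sum_\kappa\si(\kappa+\Sigma)\le r\,\si(\T^D)
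\end{equation}
for every finite measure $\si$ without atoms.

A {\it system} is a measure-preserving action $T_z$, $z\in\Z^D$, on a standard probability space. A {\it wave} is a real field $a(z)=a(0)\circ T_z$ with $\|a\|^2:=Ea(0)^2<\infty$, whose spectral measure $\si_a$ is carried by $\Sigma$. It is {\it continuous} if $\si_a$ has no atoms, and {\it ergodic} if its law is ergodic. We write $(U_ha)(z)=a(z+h)$, and $s(U)=\sum_h\hat s(h)U_h$ for $s(p)=\sum_h\hat s(h)e^{ih\cdot p}$. On waves, $s(U)$ is defined for bounded Borel $s$ by the spectral theorem. The average over the cube $\Lambda_\ell=[-\ell,\ell]^D\cap\Z^D$ is denoted by $\av{\cdot}_\ell$, and its limit by $\av{\cdot}_\infty$.

For an ergodic system $Y$, let $\K(Y)$ be the Kronecker factor. The space $L^2(\K(Y))$ has an orthonormal basis of eigenfunctions $e_\kappa$ with $|e_\kappa|=1$ and distinct frequencies $\kappa$. The conditional expectation on $\K(Y)$ is the projection onto the discrete spectrum. Thus it is unchanged on passing to an ergodic extension, and we often write just $\K$.

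\begin{theorem}\label{main}
For $V$ outside a negligible set, every continuous ergodic wave is centered Gaussian conditionally on $\K$.
\end{theorem}

Theorems A and B and Corollary \ref{berry} are deduced from Theorem \ref{main} in Section 8. We shall often use the following bound.

\begin{lemma}\label{var}
If $g$ is a continuous wave in a system with an ergodic factor $Y$, then $E[g(0)^2|\K(Y)]\le r\|g\|^2$.
\end{lemma}

\begin{proof}
The spectral measure of $e_\kappa g(0)$ has no atoms and is carried by $\kappa+\Sigma$. By {\bf E1}, $\|\sum c_\kappa e_\kappa g(0)\|_2^2\le r\|g\|^2\sum|c_\kappa|^2$ for finite sums. Such sums are dense in $L^2(\K(Y))$.
\end{proof}

\section{Removing the singular part of the spectrum}

A {\it stratum of codimension} $c$ is a set
\[
\{p\in\Sigma:\ F_1(p)=\dots=F_c(p)=0,\ \ \nabla F_1(p),\dots,\nabla F_c(p)\text{ are linearly independent}\},
\]
where the $F_i$ are real linear combinations of the functions $\pa^\gamma P_V$, $|\gamma|\ge0$. Let $\NN_c$ be the family of sets covered by countably many such strata. Then $\Sigma\in\NN_1$, $\NN_{c+1}\subset\NN_c$, and the sets of $\NN_D$ are countable. Each family is invariant under $p\mapsto-p$.

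Fix real functions $\chi_1=1,\chi_2,\dots\in C^\infty(\T^D)$ such that, for any two disjoint compact sets, some $\chi_l$ equals $1$ near the first and $0$ near the second. Let $\mathcal L_M$ be the set of tuples $L=(L_1,\dots,L_M)$, where $L_1$ is the identity and each $L_j$ is a linear combination of the operators $\chi_l\pa^\gamma$, $l,|\gamma|\le M$, with coefficients in $[-M,M]$. We identify $L$ with its array of coefficients. Adding zero components, we have $\mathcal L_M\subset\mathcal L_{M+1}$.

\begin{definition}
A triple $(X,\si,P)$ is {\it $c$-regular} if the following holds.\\
(i) $X=-X$ is a compact subset of $\Sigma$ whose projection to $\T^d$ is totally disconnected, and $\si$ is a finite symmetric measure on $X$ without atoms.\\
(ii) $P=LP_V:\T^D\to\R^M$ for some $M$ and $L\in\mathcal L_M$, and $P=0$ on $X$.\\
(iii) For each $e\in\R^D\setminus0$, the set $X_e=\{p\in X:\pa_eP(p)=0\}$ belongs to $\NN_{c+1}$, and $\si(X_e)=0$.\\
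A triple is {\it regular} if it is $c$-regular for some $c\ge1$.
\end{definition}

\begin{lemma}\label{cut}
Let $\si$ be a finite symmetric measure without atoms, carried by a set of $\NN_c$. For every $\ve>0$ there is a $c$-regular triple $(X,\si|_X,P)$ with $\si(\Sigma\setminus X)<\ve$.
\end{lemma}

\begin{proof}
Choose Borel sets $A_c\supset\dots\supset A_D$ such that $A_j$ has the maximal measure in $\NN_j$. Then $\si(A_D)=0$, and the restriction of $\si$ to $A_j\setminus A_{j+1}$ vanishes on $\NN_{j+1}$. By inner regularity, all but $\ve/3$ of the mass lies on finitely many disjoint compact sets $X^i$, each contained in some $A_j\setminus A_{j+1}$ and in one stratum of codimension $j=j(i)$. Intersect their union with its reflection. Then remove symmetric thin open neighborhoods of a dense countable family of $\si$-null hyperplanes $k_l={\rm const}$, $l=1,\dots,d$. This gives $X$.

As the components of $P$ take $P_V$ and, for each $i$, the equations of the stratum containing $X^i$, multiplied by a function $\chi_l$ which equals $1$ near $X^i$ and $0$ near the other compact sets. Let $p\in X_e\cap X^i$. Since $P_V$ is analytic near $\Sigma$, and $\Sigma$ contains no segment, there is a least $n\ge1$ with $\pa_e^nP_V(p)\ne0$. The function $F=\pa_e^{n-1}P_V$ vanishes at $p$, and $\pa_eF(p)\ne0$. The gradients of the equations of the stratum are orthogonal to $e$ at $p$, so $\nabla F(p)$ is independent of them. Hence $X_e\cap X^i\in\NN_{j(i)+1}$, which implies (iii).
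\end{proof}

A random nonnegative definite kernel $\Gamma(z,z')$ is called {\it diffuse} if
\begin{equation}\label{diffuse}
E\Big(|\Lambda_R|^{-2}\sum_{z,z'\in\Lambda_R}|\Gamma(z,z')|^2\Big)^{1/2}\to0,\qquad R\to\infty.
\end{equation}
If $0\le\Gamma'\le C\Gamma$ in the sense of quadratic forms, and $\Gamma$ is diffuse, then so is $\Gamma'$. A wave $w$ is {\it diffuse over} a factor $Y$ if the kernel $E[w(z)w(z')|Y]$ is diffuse.

\begin{definition}
A {\it splitting} of an ergodic wave $a$ is a joining of $a$ with an ergodic system $Y$ such that the eigenfunctions of the system generated by $a$ are $Y$-measurable, and the wave $w=a-E[a|Y]$ is diffuse over $Y$.
\end{definition}

The joining is not required to be ergodic. The wave $a'=E[a|Y]$ is ergodic, and $\si_a=\si_{a'}+\si_w$. Theorem \ref{main} will follow from the next two propositions, which are proved in Sections 5 and 6.

\begin{pro}\label{split}
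For $V$ outside a negligible set the following holds. Let $(X,\si,P)$ be regular and $\eta_0>0$. There is $\eta_1>0$ such that every ergodic wave $a$ with $\si_a\le\si$ and $\|a\|\ge\eta_0$ has a splitting with $\eta_1\le\|w\|\le\eta_0$.
\end{pro}

Denote by ${\bf G}(c)$ the assertion of Theorem \ref{main} for the waves whose spectral measure is carried by a set of $\NN_c$. The assertion ${\bf G}(D)$ is trivial, and ${\bf G}(1)$ is the theorem.

\begin{pro}\label{cov}
Assume ${\bf G}(c+1)$, and let $(X,\si,P)$ be $c$-regular. Let a wave $w$ with $\si_w\le\si$ be diffuse over an ergodic factor $Y$. Then $E[w(0)w(h)|Y]$ is $\K(Y)$-measurable for all $h$.
\end{pro}

\section{Local energy}

\subsection{Conservation laws}

Let $B_R$ be the ball of radius $R$ in $\R^D$, and $B=B_1$. Fix a smooth radial probability density $\psi$, supported in $B_3$ and positive on $\overline{B_2}$, and put $\psi_t=t^{-D}\psi(\cdot/t)$. Fix a real $\theta\in C_0^\infty(B)$ with $\int\theta^2=1$. For $x\in\R^D$ put $\theta_x(z)=\ell^{-D/2}\theta((z-x)/\ell)$. For fields $w,w'$ of polynomial growth on $\Z^D$, with values in a Hilbert space, define
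\begin{gather*}
m_s(x)=(\theta_xw,s(U)\theta_xw')_{l^2},\qquad m=m_1,\\
J_Q(x)=\sum_{z,h}ih\,\hat Q(h)\,(w(z),w'(z+h))\int_0^1\theta_x^2(z+th)\,dt .
\end{gather*}
Here $s$ is continuous, and $Q$ is real and smooth. Differentiating in $x$, we obtain
\begin{equation}\label{cons}
\dv J_Q=-i(Q(U)w,\theta_x^2w')_{l^2}+i(w,\theta_x^2Q(U)w')_{l^2}.
\end{equation}
The numbers $ih\hat Q(h)$ are the Fourier coefficients of $\nabla Q$, and
\[
\int\Big|\int_0^1\theta_x^2(z+th)\,dt-\theta_x(z)\theta_x(z+h)\Big|\,dx\le C|h|/\ell .
\]
Therefore
\begin{equation}\label{Jm}
\int_{B_R}|J_Q-m_{\nabla Q}|\,dx\le\frac C\ell\sum_h|h|^2|\hat Q(h)|\sum_{|z|\le R+\ell+|h|}|w(z)|\,|w'(z+h)|.
\end{equation}

\subsection{Typical samples}

For $a\in\R^{\Z^D}$ put $|a|_R^2=R^{-D}\sum_{|z|\le R}|a(z)|^2$. Let $\mathcal M$ be the Polish space of shift-invariant laws of finite variance on $\R^{\Z^D}$, with weak convergence and convergence of the variances. A {\it test function} is a continuous function $\Phi(x,a)$ which is compactly supported in $x\in\R^D$, depends on finitely many values of $a$, and grows at most quadratically in them. Fix test functions $\Phi_1,\Phi_2,\dots$ which determine the convergence on all test functions.

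We say that $(a,R)$ is {\it $n$-typical} for $\mu\in\mathcal M$ if $R\ge n$,
\begin{gather*}
\Big|R^{-D}\sum_z\Phi_j(z/R,U_za)-\iint\Phi_j\,dx\,d\mu\Big|<\frac1n,\qquad j\le n,\\
\sup_{R'\ge R}|a|^2_{R'}<1+|B|\int a(0)^2d\mu .
\end{gather*}
A sequence $(a_n,R_n)$ {\it samples} $\mu$ if, for each $j$, it is $j$-typical for all large $n$. If $\mu$ is ergodic, then by the ergodic theorem almost every $a$ is {\it generic}: for each $n$, the pair $(a,R)$ is $n$-typical for all large $R$.

In the rest of this section $(X,\si,P)$ is regular, and we assume the following. The sequences $(a_n^i,R_n)$, $i=1,2,3$, sample ergodic laws with spectral measures $\si_i\le\si$. Their joint empirical measures $R_n^{-D}\sum_z\delta_{(z/R_n,U_za_n)}$ converge to $dx\,\lambda_x(da)$. Thus, for almost all $x$, $\lambda_x$ is a joining of the three laws. We put
\[
w_n=\sum_ic_ia_n^i,\qquad w=\sum_ic_ia^i,\qquad\rho(x)=\int w(0)^2d\lambda_x,
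\]
where $\sum|c_i|\le4$. Finally, $P^n\to P$ in $C^\infty(\T^D;\R^M)$.

\begin{lemma}\label{aver}
Let $R_n|P^n(U)w_n|_{3R_n}\le K$. Then\\
(i) $\rho$ belongs to a compact subset of $L^1(B)$ which depends only on $\si$, $P$ and $K$;\\
(ii) for almost all $x\in B$, we have $\av{w^2}_\infty=\rho(x)$ $\lambda_x$-almost surely.
\end{lemma}

\begin{proof}
{\it Step (i).} We regard $m_s$ and $J_Q$ as functions of $x/R_n$, which is again denoted by $x$. By the mean ergodic theorem and a diagonal argument, we can choose $\ell=\ell_n\to\infty$, $\ell_n=o(R_n)$, so slowly that two properties hold. First, for every continuous $s$, the function $m_s$ built from $a_n^i$ converges in $L^1(B_2)$ to the constant $\int s\,d\si_i$. Second, the function $m$ built from $w_n$ satisfies
\[
\int_B|m-\rho|\,dx\to\int_B\int|\av{w^2}_\infty-\rho(x)|\,d\lambda_x\,dx .
\]
Write $f\preceq g$ if $(f-g)_+\to0$ in $L^1(B_2)$. From now on all densities are built from $w_n$. The first property gives, for real $s$,
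\begin{equation}\label{dom}
|m_s|\le m_{|s|}\preceq16\int|s|\,d\si .
\end{equation}
We shall show that for each $\ve>0$ there is $t=t(\ve,\si,P,K)>0$ such that
\begin{equation}\label{equi}
\limsup_n\|m-\psi_t*m\|_{L^1(B)}\le\ve .
\end{equation}
Since $m\to\rho$ weakly and $\rho\le16\si(X)$, this implies (i). It also implies that $m\to\rho$ in $L^1(B)$, which is (ii).

{\it Step (ii).} Let $\{\varphi_\alpha\}$ be a smooth partition of unity on $\T^D$ with supports of diameter at most $\delta$. Choose $p_\alpha\in{\rm supp}\,\varphi_\alpha$, and put $\si_\alpha=\int\varphi_\alpha d\si$ and $v_\alpha=\nabla P(p_\alpha)$, an $M\times D$ matrix. Let $\zeta\in C_0^\infty(B_2)$, $0\le\zeta\le1$, equal $1$ on $B_{3/2}$, and put $f_\alpha=\zeta m_{\varphi_\alpha}$. Apply (\ref{cons}) and (\ref{Jm}) to the components of $Q=\varphi_\alpha P^n$. Since $P=0$ on $X$, we obtain from (\ref{dom}) that
\begin{equation}\label{tr}
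v_\alpha\nabla f_\alpha=\dv F_\alpha+G_\alpha,\qquad
f_\alpha\preceq16\si_\alpha,\quad|F_\alpha|\preceq C\delta\si_\alpha,\quad\limsup_n\|G_\alpha\|_{L^1}\le C_\delta .
\end{equation}
Here $F_\alpha=\zeta(v_\alpha m_{\varphi_\alpha}-J_Q)$ and $G_\alpha=\dv(\zeta J_Q)$. For $\tau>0$ introduce the Fourier multipliers
\[
\Psi_\alpha(\xi)=\frac{\tau^2|\xi|^2}{\tau^2|\xi|^2+|v_\alpha\xi|^2},\qquad
\Theta_\alpha(\xi)=\frac{-i\,v_\alpha\xi}{\tau^2|\xi|^2+|v_\alpha\xi|^2}.
\]
Then
\begin{equation}\label{three}
\zeta m=\sum_\alpha\Psi_\alpha f_\alpha+\sum_\alpha\Theta_\alpha\cdot\dv F_\alpha+\sum_\alpha\Theta_\alpha\cdot G_\alpha .
\end{equation}

{\it Step (iii).} Apply the operator $f\mapsto f-\psi_t*f$ to (\ref{three}). The operators $\Psi_\alpha$ and $\Theta_\alpha\cdot\dv$ are of weak type $(1,1)$. Hence the parts of $f_\alpha$ and $F_\alpha$ exceeding the bounds (\ref{tr}) give a contribution which tends to zero in measure. For the bounded parts, the first sum has squared $L^2$ norm at most $C\sup_{|e|=1}\sum_\alpha\si_\alpha\Psi_\alpha(e)^2$, by the Plancherel and Cauchy--Schwarz inequalities. As $\delta\to0$, this supremum tends to
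\[
\sup_{|e|=1}\int\Big(\frac{\tau^2}{\tau^2+|\pa_eP|^2}\Big)^2d\si .
\]
The last quantity tends to zero with $\tau$, by Dini's theorem, because $\si(X_e)=0$. The second sum has $L^2$ norm at most $C\delta/\tau$. The kernel of $\Theta_\alpha$ is homogeneous of degree $1-D$, and so is locally integrable. Hence the contribution of the third sum tends to zero in $L^1(B)$ as $t\to0$, uniformly for large $n$.

Choosing $\tau$, $\delta$ and $t$ in this order, we make $m-\psi_t*m$ as small in measure on $B$ as we wish. Since $m\preceq16\si(X)$, we get (\ref{equi}).
\end{proof}

\subsection{Non-concentration}

\begin{lemma}\label{chord}
For any $\eta_0,K>0$ there is $\eta_*=\eta_*(\eta_0,K,\si,P)>0$ with the following property. If $\eta<\eta_*$, $w_n=a_n^1-a_n^2$, $|w_n|_{R_n}\le\eta$ and $R_n|P^n(U)w_n|_{3R_n}\le K\eta$, then
\[
\int_A\rho\,dx\le\frac{\eta^2}{2K^2},\qquad A=\{x\in B:\rho(x)>\eta_0^2\}.
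\]
\end{lemma}

\begin{proof}
The spectral measure of $w$ under $\lambda_x$ is $g(x,p)\si(dp)$, where $0\le g\le4$. We have $\rho=\int g\,d\si$, $\int_B\rho\le\eta^2$ and $|A|\le\eta^2/\eta_0^2$. Fix a unit vector $b\in\R^M$, and put $v(p)=\nabla(b\cdot P)(p)$ and $f_n=R_n(b\cdot P^n)(U)w_n$.

Along a subsequence, the pair $(w_n,f_n)$ has a semiclassical measure. It is a nonnegative $2\times2$ matrix measure on $B_2\times\T^D$, which represents the limits of the forms $R_n^{-D}(\,\cdot\,,\zeta(z/R_n)s(U)\,\cdot\,)_{l^2}$. Its first diagonal entry is $g\,dx\,d\si$. The second has mass at most $CK^2\eta^2$; let $h^2$ be the density of its absolutely continuous part with respect to $dx\,d\si$. Commuting $R_n(b\cdot P^n)(U)$ with $\zeta(z/R_n)$, we see that $v\cdot\nabla_xg\,dx\,d\si$ is, up to a sign, twice the imaginary part of the off-diagonal entry. Thus $|v\cdot\nabla_xg|\le2\sqrt g\,h$. Consequently, for $\si$-almost all $p$ with $v(p)\neq0$ and almost all chords $I$ of $B$ parallel to $v(p)$,
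\begin{equation}\label{sup}
\sup_Ig\le\frac2{|I|}\int_Ig+\frac4{|v|^2}\int_Ih^2 .
\end{equation}

Now average over $b$ with respect to the uniform probability $db$. Let $I=I(x,p,b)$ be the chord through $x\in A$. We split the integral of $g$ over the triples $(x,p,b)$ into three parts.

The triples with $|v\cdot x|<\tau|x|$ contribute at most $4|A|\sup_{|e|=1}(\si\otimes db)\{|v\cdot e|\le\tau\}$. The supremum tends to zero with $\tau$, by compactness, since $v\cdot e\ne0$ almost everywhere for each $e$.

For the other triples $|v|\ge\tau$ and $|I|\ge2|v\cdot x|/(|v||x|)\ge\tau/C$. By (\ref{sup}), those with $|A\cap I|\le\beta$ contribute at most $C\beta\tau^{-2}(1+K^2)\eta^2$.

The triples with $|A\cap I|>\beta$ contribute at most $4\beta^{-1}(1_A,\varkappa*1_A)$. Here $\varkappa$ is the image of $\si\otimes db\otimes dt$, $|t|\le2$, under the map $tv/|v|$. By the above property of $v\cdot e$, we have $\hat\varkappa(\xi)\to0$ as $|\xi|\to\infty$. For any $N$,
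\[
(1_A,\varkappa*1_A)\le|A|\sup_{|\xi|>N}|\hat\varkappa(\xi)|+CN^D|A|^2 .
\]
It remains to choose $\tau$, $\beta$, $N$ and $\eta_*$ in this order.
\end{proof}

\section{Existence of splittings}

\begin{definition}\label{crowd}
A pair $(\mu,P)$ is {\it $(\eta,K)$-crowded at level $n$} if there are a radius $R$, fields $a^1,\dots,a^n$ and smooth functions $P^1,\dots,P^n$ such that each $(a^i,R)$ is $n$-typical for $\mu$, $\|P^i-P\|_{C^n}<1/n$, and
\[
\eta/K\le|a^i-a^l|_R\le\eta,\qquad R\,|P^i(U)(a^i-a^l)|_{3R}\le K\eta,\qquad i\ne l .
\]
\end{definition}

Apart from {\bf E1} and {\bf E2}, genericity enters only through the next lemma, which is proved in Appendix B.

\begin{lemma}\label{gen}
For each $M$ there are a constant $K$ and a negligible set, outside which the following holds. Let $\mu$ be the law of a continuous ergodic wave $a$, such that the projection of ${\rm supp}\,\si_a$ to $\T^d$ is totally disconnected. Assume that
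\begin{equation}\label{size}
L\in\mathcal L_M,\quad LP_V=0\ \text{on}\ {\rm supp}\,\si_a,\quad\|P_V\|_{C^{M+1}}\le M,\quad M^{-1}\le\|a\|^2\le M .
\end{equation}
Then $(\mu,LP_V)$ is $(\eta,K)$-crowded at every level, for all rational $\eta\in(0,1)$.
\end{lemma}

In (\ref{size}) the order of differentiation and the size of the bounds are independent parameters. To be precise, we read $M$ there as a pair $(M,M')$, with $L\in\mathcal L_M$, $\|P_V\|_{C^{M+1}}\le M'$ and $1/M'\le\|a\|^2\le M'$. Constants ``depending on $M$'' may depend on both.

\begin{proof}[Proof of Proposition \ref{split}]
{\it Step (i).} One choice of the parameters in (\ref{size}) serves for all the waves $a$ in question. Take $K$ from Lemma \ref{gen} and a rational $\eta<\min(\eta_*,1)$. Let $\mu$ be the law of $a$, and let $R_n$ and $a_n^i$, $i\le n$, be given by Definition \ref{crowd}. Along a subsequence, the joint empirical measures converge to $dx\,\lambda_x$, where $\lambda_x$ is a joining of countably many copies $a^1,a^2,\dots$ of $a$. Put $\rho_{il}(x)=\int(a^i(0)-a^l(0))^2d\lambda_x$.

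By Lemma \ref{aver} (i), after passing to a subsequence of indices, the limit $\rho=\lim_i\lim_l\rho_{il}$ exists almost everywhere in $B$. We have $\int_B\rho\ge\eta^2/K^2$. By Lemma \ref{chord} and Fatou's lemma, the set $\{\rho>\eta_0^2\}$ contributes at most $\eta^2/(2K^2)$ to this integral. Hence, on a set of positive measure,
\[
2\eta_1^2:=\eta^2/(4K^2|B|)\le\rho(x)\le\eta_0^2 .
\]
Fix a typical point $x$ of this set, and let $Y$ be a typical ergodic component of $\lambda_x$. In $Y$ each $a^i$ has the law $\mu$, and $\lim_i\lim_l\|a^i-a^l\|^2=\rho(x)$ by Lemma \ref{aver} (ii).

{\it Step (ii).} Pass to a subsequence along which $F(a^i)$ converges weakly in $L^2(Y)$ for every $F\in L^2(\mu)$. The limits define a joining of $Y$ with $a$, in which $E[F(a)|Y]$ is the weak limit of $F(a^i)$. If $F$ is an eigenfunction, then the $F(a^i)$ are proportional to each other, since $Y$ is ergodic. So they converge strongly, and $F(a)$ is $Y$-measurable. For $a'=E[a|Y]$ and $w=a-a'$ we get
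\[
\|w\|^2=\|a\|^2-\lim_i\lim_lEa^i(0)a^l(0)=\rho(x)/2\in[\eta_1^2,\eta_0^2].
\]

{\it Step (iii).} It remains to show that $w$ is diffuse. Let $w^1,w^2$ be conditionally independent copies of $w$ over $Y$. The law of $(a',a'+w^1,a'+w^2)$ is the iterated limit of the ergodic laws of $(a',a^i,a^l)$, and hence the limit of a sequence of them. Take generic samples of the latter laws, at sufficiently large radii. They are annihilated by $P(U)$. Lemma \ref{aver} (ii) shows that $\av{(w^1\pm w^2)^2}_\infty=2\|w\|^2$ almost surely, and therefore $\av{w^1w^2}_\infty=0$.

Let $\tilde w^j$ be $w^j$ multiplied by the indicator of the event $\av{(w^j)^2}_R\le5\|a\|^2$. The expectation in (\ref{diffuse}) is at most
\[
\big(E\av{\tilde w^1\tilde w^2}_R^2\big)^{1/2}+E\big[\av{w^2}_R;\ \av{w^2}_R>5\|a\|^2\big].
\]
The first term tends to zero by bounded convergence. The second tends to zero because $\av{w^2}_R$ converges in $L^1$ to $\av{w^2}_\infty\le4\|a\|^2$.
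\end{proof}

\section{Conditional covariance}

\subsection{Elliptic functionals}

Let $\Z^D$ act continuously on a compact metric space $Y$. Let $\mathfrak A$ be the crossed product $C^*$-algebra, generated by $C(Y)$ and by unitaries $U_h$ with $U_hgU_h^*=g\circ T_h$. It contains $C(\T^D)$ as the algebra of the elements $s(U)$. To avoid a clash of terms, we call the states of $\mathfrak A$ {\it functionals}. A functional $\varphi$ defines probability measures $\nu_\varphi$ on $Y$ and $\si_\varphi$ on $\T^D$. If $\nu_\varphi$ is absolutely continuous with respect to an invariant probability $\PP$, then
\[
\varphi(U_z^*gU_{z'})=\int g(y)\Gamma_y(z,z')\,\PP(dy),
\]
where $\Gamma_y$ is nonnegative definite and $\Gamma_{T_hy}(z,z')=\Gamma_y(z+h,z'+h)$. We call $\Gamma$ the {\it kernel} of $\varphi$. An inequality $\varphi'\le C\varphi$ implies $\Gamma'\le C\Gamma$.

\begin{definition}
A functional $\varphi$ is {\it elliptic} if there are real smooth functions $Q_1,\dots,Q_D$, vanishing on ${\rm supp}\,\si_\varphi$, and an element $H\in\mathfrak A$, such that
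\begin{equation}\label{ell}
-H\le(\pa_jQ_i-\delta_{ij})(U)\le H\quad\text{for all }i,j,\qquad\varphi(H)<\ve_0 .
\end{equation}
Here $\ve_0=\ve_0(D)>0$ is fixed in Lemma \ref{key}.
\end{definition}

\begin{lemma}\label{pure}
Let $(X,\si,P)$ be regular. Let $\varphi$ be pure, and let $\si_\varphi$ be carried by $X$ but by none of the sets $X_e$. Then $\varphi$ is elliptic, with $Q_i=0$ on $X$.
\end{lemma}

\begin{proof}
If $Q=\chi\cdot P$ with $\chi\in C^\infty(\T^D;\R^M)$, then $\pa_eQ=\chi\cdot\pa_eP$ on $X$. Hence no $e\ne0$ is orthogonal to all the vectors $\int\nabla Q\,d\si_\varphi$, and we can choose $Q_i$ with $\int\pa_jQ_i\,d\si_\varphi=\delta_{ij}$. The null space of a pure functional is $\mathcal I+\mathcal I^*$, where $\mathcal I=\{A:\varphi(A^*A)=0\}$ \cite[Proposition 3.13.6]{Pe}. Thus $(\pa_jQ_i-\delta_{ij})(U)=A_{ij}+A_{ij}^*$ with $A_{ij}\in\mathcal I$. Take $H=\ve+\ve^{-1}\sum A_{ij}^*A_{ij}$, where $\ve<\ve_0$.
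\end{proof}

We use Parcet's theorem \cite[Theorem A]{Pa} in the following form. Let $f$ be an integrable function on $\R^D$ with values in the $N\times N$ matrices, and let $\|\cdot\|_1$ be the trace norm. Let $n_\lambda(A)$ be the number of singular values of $A$ exceeding $\lambda$. Then
\begin{equation}\label{parcet}
\lambda\int n_\lambda(\pa_i\pa_j\Delta^{-1}f)\,dx\le C(D)\int\|f\|_1dx,
\end{equation}
where the constant does not depend on $N$.

\begin{lemma}\label{key}
If $\ve_0(D)$ is small enough, every elliptic functional $\varphi$ has the following properties.\\
(i) If $\nu_\varphi\ll\PP$ for an ergodic $\PP$, then the kernel of $\varphi$ is not diffuse.\\
(ii) Let $\nu$ be a probability in the measure class of $C(Y)$ in the GNS representation of $\varphi$. Then some invariant probability is absolutely continuous with respect to $\nu$.
\end{lemma}

\begin{proof}
{\it Step (i).} Suppose that $y\in Y$ and the fields $w_1,\dots,w_N$ are random, and that
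\begin{equation}\label{real}
E\,g(T_zy)(w_l(z),w_l(z+h))=\varphi(gU_h)\quad\text{for all }g,z,h,l .
\end{equation}
Then $Q_i(U)w_l=0$ almost surely. We form the $N\times N$ matrices $m_s(x)$ and $J_Q(x)$ from all pairs of these fields. Put $\mathcal E_{ij}=(J_{Q_i})_j-\delta_{ij}m$. By (\ref{cons}), $\dv J_{Q_i}=0$, and so $\Delta m=-\sum\pa_i\pa_j\mathcal E_{ij}$.

Let $\mathfrak A$ act on $l^2(\Z^D)$ by the shifts and by the multiplications by $g(T_zy)$, and let $H_y$ be the image of $H$. By (\ref{ell}),
\[
\|m_{\pa_jQ_i}(x)-\delta_{ij}m(x)\|_1\le\sum_l(\theta_xw_l,H_y\theta_xw_l).
\]
The expectation of each term is $\Z^D$-periodic in $x$. Its mean over a period tends to $\varphi(H)$ as $\ell\to\infty$. Indeed, for $gU_h$ in place of $H$ this follows from (\ref{real}), and the general case follows by density. The bound (\ref{Jm}) holds for the trace norm, with $|w|^2=\sum_l|w_l|^2$. Therefore we can fix $\ell$, independently of $N$, so that for all large $R$
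\begin{equation}\label{Z}
EZ\le C\ve_0N,\qquad Z:=R^{-D}\sum_{i,j}\int_{B_{5R}}\|\mathcal E_{ij}\|_1dx .
\end{equation}
Here and in the rest of the proof the constants depend only on $D$.

Let $\mathcal G$ be the fundamental solution of $\Delta$. By the mean value property, $\mathcal G-\psi_R*\mathcal G$ is supported in $B_{3R}$. We have
\[
m-\psi_R*m=-\sum_{i,j}\pa_i\pa_j(\mathcal G-\psi_R*\mathcal G)*\mathcal E_{ij}.
\]
On $B_R$ we may replace $\mathcal E_{ij}$ by its restriction to $B_{5R}$. Since $|\pa_i\pa_j\psi_R*\mathcal G|\le CR^{-D}$, inequality (\ref{parcet}) yields
\begin{equation}\label{weak}
\lambda R^{-D}\int_{B_R}n_\lambda(m-\psi_R*m)\,dx\le CZ,\qquad\lambda>0 .
\end{equation}

{\it Step (ii).} Suppose that the kernel $\Gamma$ in (i) is diffuse. Let $y$ have the law $\PP$. Given $y$, let the $w_l$ be independent circular complex Gaussian fields with covariance $\Gamma_y$. The entries of $\psi_R*m(x)$ are weighted averages of $\overline{w_l}w_{l'}$ on the scale $R$. Their conditional means tend to $\delta_{ll'}$ by the ergodic theorem, and their conditional variances tend to zero by (\ref{diffuse}). Thus $\psi_R*m(x)$ tends to the unit matrix in probability, uniformly in $x\in B_R$.

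On the other hand, the rank of $m(x)$ is at most $(2\ell+1)^D$. Fix $N\ge2(2\ell+1)^D$. Wherever $\psi_R*m\ge3/4$, we have $n_{1/2}(m-\psi_R*m)\ge N/2$. This contradicts (\ref{Z}) and (\ref{weak}) if $\ve_0$ is small.

{\it Step (iii).} To prove (ii), write the GNS space as a direct integral over $(Y,\nu)$, and let $\xi$ be the cyclic vector. Then (\ref{real}) holds with $N=1$, with $y$ of law $\nu$, and with $w(z)=(U_z\xi)(y)$. Let $\bar m$ be the mean of $m$ over $B_R$. Then $E\bar m\to1$, and $\psi_R*m\ge c\bar m$ on $B_R$. By (\ref{weak}), the inequality $m<c\bar m/2$ holds on a fraction at most $CZ/\bar m$ of $B_R$. Hence
\[
E\Big(\frac1{|B_R|}\int_{B_R}\sqrt{m(x)}\,dx\Big)^2\ge\frac c2E\bar m-CEZ\ge\frac c4
\]
for small $\ve_0$ and large $R$. The measure $\nu$ is quasi-invariant, and $m(x+h)\nu$ is the translate of $m(x)\nu$ by $h\in\Z^D$. Thus $\sqrt{m(x+h)}$ is the image of $\sqrt{m(x)}$ under the unitary Koopman representation in $L^2(\nu)$. By the mean ergodic theorem, this representation has a nonzero invariant vector. The square of its modulus is the density of an invariant measure.
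\end{proof}

\begin{cor}\label{finite}
If $\varphi$ is pure and $\si_\varphi$ is carried by $\Sigma$, then $\nu_\varphi$ is absolutely continuous with respect to some invariant probability.
\end{cor}

\begin{proof}
If $\si_\varphi$ has an atom, then a joint eigenvector of the $U_h$ defines an invariant probability $\nu'\ll\nu$. Otherwise apply Lemma \ref{cut} to the symmetrization of $\si_\varphi$, with $\ve$ so small that $1_X(U)\xi\neq0$. After normalization, this vector defines a pure functional with the same GNS representation. It is elliptic by Lemma \ref{pure}, and Lemma \ref{key} (ii) gives $\nu'$. In both cases the set $\{d\nu'/d\nu>0\}$ is invariant. It has full measure, since the representation is irreducible. So $\nu_\varphi\ll\nu\ll\nu'$.
\end{proof}

\subsection{Proof of Proposition \ref{cov}}

{\it Step (i).} Suppose that the assertion fails, and let $\|w\|=1$. Then there is a real function $f$ on $Y$ with $|f|\le1$, $E[f|\K(Y)]=0$ and $Efw(0)w(h)>c_0>0$. Choose a compact metric model $(Y,\PP)$ in which $f$ is continuous. Define $\varphi(gU_z)=Egw(0)w(z)$. The kernel of $\varphi$ is diffuse, and $\si_\varphi\le\si$. By Choquet's theorem, $\varphi=\int\varphi_\alpha\,d\alpha$, where $d\alpha$ is a probability and the $\varphi_\alpha$ are pure. Write $\nu_\alpha$ and $\si_\alpha$ for their measures.

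Almost all $\si_\alpha$ are carried by $X$. Almost all $\nu_\alpha$ are carried by the set of $\PP$-generic points, on which any finite invariant measure is a multiple of $\PP$. Hence $\nu_\alpha\ll\PP$, by Corollary \ref{finite}.

We claim that almost every $\si_\alpha$ is carried by some $X_{e(\alpha)}$. By Lemma \ref{pure}, the other $\varphi_\alpha$ are covered by open sets $O=\{\varphi':\varphi'(H)<\ve_0\}$, where $H$ satisfies the inequalities in (\ref{ell}) with $Q_i=0$ on $X$. Countably many such sets suffice. If one of them had positive measure, then the average of $\varphi_\alpha$ over it would be an elliptic functional bounded by $C\varphi$. Its kernel would be diffuse, contrary to Lemma \ref{key} (i). This proves the claim.

{\it Step (ii).} The inequality ${\rm Re}\,\varphi_\alpha(fU_h)>c_0$ holds on a set of $\alpha$ of positive measure. For each fixed $e$, almost all $\si_\alpha$ vanish on $X_e\cup(-X_e)$. Hence, for any $N$, we can choose successively $\alpha_1,\dots,\alpha_N$ in this set so that the $\si_{\alpha_i}$ are carried by disjoint symmetric sets $S_i\in\NN_{c+1}$.

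Consider the conditionally Gaussian field over $Y$ whose covariance is the kernel of $\varphi_{\alpha_i}$. Pass to its real or imaginary part, and then to an ergodic component. After normalization we obtain a wave $b_i$ in an ergodic extension of $Y$ such that
\begin{equation}\label{big}
\|b_i\|=1,\qquad\si_{b_i}(S_i)=1,\qquad Efb_i(0)b_i(h)>c_0 .
\end{equation}
Take an ergodic joining of these extensions over $Y$, and let $\K$ be its Kronecker factor. Write $b_i=\pi_i+g_i$, where $\pi_i=E[b_i|\K]$. By ${\bf G}(c+1)$, applied to linear combinations of shifts, the waves $g_i$ are jointly centered Gaussian given $\K$.

{\it Step (iii).} We estimate the four terms of $Efb_i(0)b_i(h)$. The spectral measure $\si_f$ of $f$ has no atoms, so $Ef\pi_i(0)\pi_i(h)=0$. Next, $|Efe_\kappa g_i(z)|^2\le\si_f(\kappa+\Sigma)$. Expanding $\pi_i$ in the $e_\kappa$, $\kappa\in S_i$, and using (\ref{overlap}), we get
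\[
\sum_i|Ef\pi_i(z')g_i(z)|^2\le\sum_i\sum_{\kappa\in S_i}\si_f(\kappa+\Sigma)\le r .
\]
Finally, the $g_l(z')$ are mutually orthogonal. By Bessel's inequality and (\ref{overlap}),
\[
\sum_l\|E[g_i(z)g_l(z')|\K]\|_2^2=\sum_\kappa\sum_l|Ee_\kappa g_i(z)g_l(z')|^2\le\sum_\kappa\si_{g_i}(\Sigma-\kappa)\le r .
\]
The variables $W_i=g_i(0)g_i(h)-E[g_i(0)g_i(h)|\K]$ belong to $L^2$, by Lemma \ref{var}. Wick's formula and the last bound give $\sum_l|EW_iW_l|\le2r$. Therefore $\sum_i|Efg_i(0)g_i(h)|^2=\sum_i|EfW_i|^2\le2r$.

Together with (\ref{big}), these estimates yield $Nc_0^2\le12r$. This is false for large $N$. \qed

\section{Lindeberg's argument}

We prove Theorem \ref{main} by deriving ${\bf G}(c)$ from ${\bf G}(c+1)$. For an ergodic wave $a$ put
\[
\mathcal D(a)=E\Big|E[e^{ia(0)}|\K]-\exp\Big(-\frac12E[a(0)^2|\K]\Big)\Big|.
\]
The class of waves in ${\bf G}(c)$ is closed under finite linear combinations of shifts of a wave. So it suffices to prove that $\mathcal D(u)=0$ for each $u$ in this class. Since $\mathcal D$ is continuous in $L^2$, Lemma \ref{cut} allows us to replace $u$ by $1_X(U)u$. Thus we assume that $(X,\si_u,P)$ is $c$-regular.

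\subsection{Martingale decomposition}

Fix $\eta_0>0$, put $a_0=u$, and apply Proposition \ref{split} repeatedly. We obtain splittings $a_{j-1}=a_j+w_j$ over ergodic systems $Y_j$, with $\eta_1\le\|w_j\|\le\eta_0$. After finitely many steps $\|a_J\|<\eta_0$. Each step may be considered on its own probability space. We have $\sum_j\si_{w_j}\le\si_u$, and $EF(a_j)\le EF(u)$ for convex $F\ge0$. By Proposition \ref{cov}, the conditional covariance of $w_j$ is $\K(Y_j)$-measurable. Hence, by Lemma \ref{var}, almost surely and for all finitely supported $(c_z)$,
\begin{equation}\label{cv}
E\Big[\Big(\sum_zc_zw_j(z)\Big)^2\Big|Y_j\Big]\le r\|w_j\|^2\sup_p\Big|\sum_zc_ze^{iz\cdot p}\Big|^2 .
\end{equation}

The eigenfunctions of both $a_{j-1}$ and $a_j$ are $Y_j$-measurable. Therefore both $\mathcal D(a_{j-1})$ and $\mathcal D(a_j)$ can be computed with $\K=\K(Y_j)$. Put $v_j=E[w_j(0)^2|Y_j]$. This variable is $\K$-measurable, and $E[a_{j-1}(0)^2|\K]=E[a_j(0)^2|\K]+v_j$. Taylor's formula for $E[e^{iw_j(0)}|Y_j]$ gives
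\[
\mathcal D(a_{j-1})\le\mathcal D(a_j)+E\min(w_j(0)^2,|w_j(0)|^3)+Ev_j^2 .
\]
Since $v_j\le r\eta_0^2$, summation yields
\[
\mathcal D(u)\le\eta_0+\eta_0^2+r\eta_0^2\|u\|^2+\sum_jE\min(w_j(0)^2,|w_j(0)|^3).
\]
As $\sum\|w_j\|^2\le\|u\|^2$, the theorem follows from the next lemma.

\subsection{The Lindeberg condition}

\begin{lemma}
(i) $\sum_jE[w_j(0)^2;|w_j(0)|\ge4A]\to0$ as $A\to\infty$, uniformly in $\eta_0$.\\
(ii) $\sum_j\PP(|w_j(0)|\ge\ve)\to0$ as $\eta_0\to0$, for each $\ve>0$.
\end{lemma}

\begin{proof}
Suppose that $Z_j$ is a function of $a_j$, that $E[Z_{j-1}|Y_j]=Z_j$, and that $F\ge0$ is convex and differentiable. Then, whenever the terms are integrable,
\begin{equation}\label{breg}
\sum_jE\big[F(Z_{j-1})-F(Z_j)-F'(Z_j)(Z_{j-1}-Z_j)\big]\le EF(Z_0),
\end{equation}
and the expressions in brackets are nonnegative.

{\it Step (i).} Take $Z_j=a_j(0)$ and $F(t)=(|t|-A)_+^2$. If $|a_j(0)|\le A$ and $|w_j(0)|\ge4A$, the bracket is at least $w_j(0)^2/4$. On the event $|a_j(0)|>A$ we use (\ref{cv}) and Chebyshev's inequality. The sum in (i) is therefore at most $4E(|u(0)|-A)_+^2+r\|u\|^4/A^2$.

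{\it Step (ii).} We next show that, for each $\beta>0$,
\begin{equation}\label{nojump}
\lim_{\ell\to\infty}\limsup_{\eta_0\to0}\sum_j\PP(\av{w_j^2}_\ell>\beta)=0 .
\end{equation}
Put $Z_j=\av{a_j^2}_\ell-E[\av{a_j^2}_\ell|\K]$. Since $E[\av{w_j^2}_\ell|Y_j]$ is $\K(Y_j)$-measurable, we have
\[
\av{w_j^2}_\ell=Z_{j-1}-Z_j-2\av{a_jw_j}_\ell+E[\av{w_j^2}_\ell|Y_j],
\]
and $E[Z_{j-1}|Y_j]=Z_j$. The last term is at most $r\eta_0^2$, which we may take below $\beta/3$. Hence the event in (\ref{nojump}) is covered by the events
\[
\{|Z_j|\le1,\ |Z_{j-1}-Z_j|>\beta/3\},\quad\{|Z_j|>1,\ \av{w_j^2}_\ell>\beta\},\quad\{|\av{a_jw_j}_\ell|>\beta/6\}.
\]
The probabilities of the first events sum to at most $C_\beta E|Z_0|$, by (\ref{breg}) with $F(t)=\sqrt{1+t^2}-1$. For the second events, (\ref{cv}) and $E|Z_j|\le E|Z_0|$ give the bound $r\beta^{-1}\|u\|^2E|Z_0|$. For the third, (\ref{cv}) and convexity give the bound
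\[
36r\beta^{-2}\|u\|^2\,E\sup_p|\av{u(z)e^{iz\cdot p}}_\ell|^2 .
\]
As $\ell\to\infty$, we have $E|Z_0|\to0$ by ergodicity. The last expectation tends to zero by the uniform Wiener--Wintner theorem, because $u$ is ergodic and continuous. (For bounded fields this is van der Corput's inequality, and the general case follows by approximation in $L^2$.) This proves (\ref{nojump}).

{\it Step (iii).} Suppose that (ii) fails along a sequence $\eta_0\to0$. Consider the sums of the laws of the $w_j$ as measures on $Y\setminus\{0\}$, where now $Y=[-\infty,\infty]^{\Z^D}$. They are locally bounded, by Chebyshev's inequality. A subsequence converges vaguely to a shift-invariant measure $\Pi\ne0$, carried by $\R^{\Z^D}$. By Fatou's lemma, the vector $w(0)$ belongs to $L^2(\Pi)$, and its spectral measure is at most $\si_u$. After normalization, this vector defines a functional $\varphi$, for which $\si_\varphi$ is carried by $\Sigma$ and $\nu_\varphi$ is proportional to $w(0)^2\Pi$.

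By the ergodic theorem, the set $\{w(0)\ne0,\ \liminf_\ell\av{w^2}_\ell=0\}$ is null for every invariant probability on $Y$. By Choquet's theorem and Corollary \ref{finite}, it is null for $\nu_\varphi$. Hence $\Pi(\liminf_\ell\av{w^2}_\ell>\beta)>0$ for some $\beta>0$, and so $\liminf_\ell\Pi(\av{w^2}_\ell>\beta)>0$. The sets $\{\av{w^2}_\ell>\beta\}$ are open, and we obtain a contradiction with (\ref{nojump}).
\end{proof}

\section{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem A]
Restrict the solution to $z=(x,t)\in\Z^D$. The identity $u(t+1)+u(t-1)=2(\cos\omega)u(t)$ shows that $u(z)$ is a wave. Moreover, $\dot u=s(U)u$, where $s$ is smooth and equals $ip_0$ near $\Sigma$. In almost every $\Z^D$-ergodic component, $u-E[u|\K]$ is a continuous ergodic wave. By Theorem \ref{main}, $u$ is Gaussian given the component and $\K$. This proves (i). In case (iii) the $\Z^D$-action is ergodic and $\K$ is trivial.

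In case (ii), the spectral measure of $u$ in a $\Z^D$-ergodic component is unchanged by all time shifts, because these act on $u$ by unimodular multipliers. So it is the same for almost all components, and it is absolutely continuous on $\Sigma$. In particular $E[u|\K]=0$. By {\bf E2}, the spectral measures of $e_\kappa u(z)$ and $u(z')$ are mutually singular for $\kappa\ne0$. Thus $E[u(z)u(z')|\K]$ is constant. Almost all components are therefore centered Gaussian with the same covariance, and they coincide with $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Schur's test, the summability of the cumulants bounds the variance of any quadratic form in the initial data by $C\|A\|_{HS}^2$, where $A$ is the matrix of the form. Since $\hat V>0$, the flow is uniformly bounded in $l^2\oplus l^2$. Hence the same bound holds for all $\mu_t$. In particular, the fourth moments are bounded, and the family $\mu_t$ is tight. The function $\omega$ is analytic and nonconstant. By the Riemann--Lebesgue lemma, the covariance of $\mu_t$ converges to a limit $Q_\infty$ with a bounded spectral density (cf.\ \cite{DKS}).

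Any limit point of $T^{-1}\int_0^T\mu_t\,dt$ is a stationary state with covariance $Q_\infty$. In this state, the average of a local quadratic function over a spatial cube of side $\ell$ has variance $O(\ell^{-d})$. Hence almost all $\Z^D$-ergodic components have covariance $Q_\infty$. As in the proof of Theorem A (ii), the limit point is the centered Gaussian measure $\mu_\infty$ with this covariance.

Let $F$ be bounded and continuous, and suppose that the set of $t$ with $\mu_t(F)>\mu_\infty(F)+\ve$ has positive upper density. Averaging over this set, we obtain a translation-invariant probability $\mu'\le C\mu_\infty$ with $\mu'\ne\mu_\infty$. This is impossible, since $\mu_\infty$ is ergodic under the space translations. Applying this to a countable convergence-determining family of $F$, we obtain the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{berry}]
If $\phi\ne0$, then $\lambda$ is a value of $\hat V$. Let $\vartheta$ be independent of $\phi$ and uniform on the closed subgroup of $\T$ generated by $\sqrt\lambda$. Then $\phi(x)\cos(\sqrt\lambda\,t+\vartheta)$ is a wave in an ergodic system whose Kronecker factor is generated by $\vartheta$. By Theorem \ref{main}, $\phi\cos\vartheta$ is Gaussian given $\vartheta$. Since $\cos\vartheta\neq0$ with positive probability, $\phi$ is Gaussian.
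\end{proof}

\section{Appendix A: Conditions {\bf E1} and {\bf E2}}

Even trigonometric polynomials of degree at most two separate the points of $\T^d$ up to sign. Hence the space $W_n$ of interactions for which $\hat V$ has degree at most $2n$ interpolates arbitrary values at any $n$ points distinct up to sign.

Suppose that {\bf E1} fails. Then $p+\kappa_i\in\Sigma$ for $2D+2$ distinct $\kappa_i$ and uncountably many $p$. Only two points of $\Sigma$ lie over each $k$. So we can keep $D+1$ of the $\kappa_i$ with distinct projections to $\T^d$. We then choose $p_1,\dots,p_n$ successively, so that the projections of the $(D+1)n$ points $p_l+\kappa_i$ are distinct up to sign. In any translate of $W=W_{(D+1)n}$, the equations $P_V(p_l+\kappa_i)=0$ are independent. They define a manifold of tuples $(V,p,\kappa)$ of dimension
\[
\dim W+(n+D+1)D-(D+1)n,
\]
which is less than $\dim W$ for $n>D(D+1)$. Its projection to the $V$ variable is $\sigma$-compact and null, hence meagre. The set of all $V$ admitting such a configuration is the projection of a Borel set. It is therefore negligible.

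Suppose that {\bf E1} holds and {\bf E2} fails for $\kappa=(k',p_0')$. By analyticity, $\pm\omega(k)=\pm\omega(k-k')+p_0'$ identically, for some choice of signs and some representative $p_0'$. If $k'=0$, then $\omega$ is constant, contrary to {\bf E1}. If $k'\ne0$, choose $k_1,\dots,k_{D+1}$ in a fixed countable dense set so that all the points $k_l$ and $k_l-k'$ are distinct up to sign. At the points $k_l$ the identity gives $D+1$ equations, independent along $W_{2D+2}$, with $D$ free parameters $\kappa$. We conclude as before.

\section{Appendix B: Proof of Lemma \ref{gen}}

{\it Step (i): Perturbations.} Let $\phi_1,\dots,\phi_m$ be real even trigonometric polynomials in $k$ with rational coefficients. We call them {\it adapted} to $\mu$ if, for all $t\in\R^m$, the function $G=\sum t_l\phi_l$ satisfies
\begin{equation}\label{rad}
\|G\|_2\ge|t|/2,\qquad\|G\|_4\le2|t|,\qquad\|\pa^\gamma G\|_2\le2|t|,\quad|\gamma|\le M .
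\end{equation}
The norms are taken with respect to the normalized spectral measure of $\mu$.

Under the hypotheses of the lemma, adapted tuples exist for every $m$. Indeed, the projection of the spectral measure to $\T^d$ has no atoms and has a totally disconnected support. Split this support into $2^m$ symmetric compact sets of nearly equal measure, labelled by the vectors of $\{-1,1\}^m$. Take smooth even functions $\phi_l$ equal, near each of these sets, to the $l$-th sign of its label. They satisfy (\ref{rad}) with room to spare, by Khintchine's inequality. It remains to approximate them in $C^M$.

Fix $M$, a rational $\eta\in(0,1)$, a level $n$ and a tuple $\phi_1,\dots,\phi_m$. A {\it datum} is a triple $(V,L,\mu)$ such that $\mu\in\mathcal M$ is ergodic, (\ref{size}) and (\ref{rad}) hold, and $(\mu,LP_V)$ is not $(\eta,K)$-crowded at level $n$. Being crowded at a given level is an open condition on $(\mu,P)$. So the data form a Borel set, and their projection to $\mathcal V$ is analytic.

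Restrict $V$ to a slice $\hat V=\hat V_*+\sum t_l\phi_l$. We shall find $K=K(M)$ for which the set of $t$ occurring in data is a countable union of sets of upper box dimension at most some $\beta=\beta(M,\eta,n)$. Since $\beta$ does not depend on $m$, we may take $m>\beta$. The slices are then null and meagre. The lemma follows by taking the union over $\eta$, $n$ and the tuples.

\smallskip
{\it Step (ii): Three inequalities.} For each datum in the slice choose a generic sample $a$ of $\mu$ with $(LP_V)(U)a=0$. For two data put $w=a-a'$ and
\[
\dist_R=|w|_R+R|t-t'|+R|L-L'| .
\]
Fix a datum $(V_0,L_0,\mu_0)$. We claim that there are $K_0=K_0(M)$, $\ve=\ve(M,\eta)\in(0,1)$ and an integer $j\ge n$ with the following property. If two data are within $1/j$ of the fixed one in $(t,L)$, if $(a,R)$ and $(a',R)$ are $j$-typical for $\mu_0$, and if $\dist_R\le\eta$, then
\begin{gather}
R\,|(LP_V)(U)w|_{3R}\le K_0\eta,\label{b1}\\
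R|t-t'|\le K_0|w|_R+\eta/100,\label{b2}\\
\dist_{(1+\ve)R}\le2\dist_R+\eta/4 .\label{b3}
\end{gather}
Here $j$ may depend on everything, including $m$. It suffices to consider sequences of such pairs with $j\to\infty$. Passing to a subsequence, we assume that $R(L-L')$ and $|w|_R$ converge, and that $R(t-t')\to\bar t$. Put $G=\sum\bar t_l\phi_l$.

We have $(LP_V)(U)w=(L'P_{V'}-LP_V)(U)a'$. The functions $R(L'P_{V'}-LP_V)$ converge in $C^\infty$. By (\ref{size}) and (\ref{rad}), the norm $\|\cdot\|_2$ of their limit is at most $C(M)\eta$. This gives (\ref{b1}).

The contribution of the shell $R<|z|\le(1+\ve)R$ to $|w|^2_{(1+\ve)R}$ is at most $C(M)\ve+o(1)$, since both fields are typical. This gives (\ref{b3}).

To prove (\ref{b2}), note that $RP_V(U)w=R(\hat V-\hat V')(U)(a-w)$, and that $R(\hat V-\hat V')\to G$. Take the scalar product of this identity with $R^{-D}\zeta(z/R)G(U)a$, where $0\le\zeta\in C_0^\infty(B)$ and $\int\zeta=1$. Since $P_V(U)a=0$, only the commutator $R[P_V(U),\zeta(z/R)]$ contributes on the left. Its leading term is $-i\nabla\zeta(z/R)\cdot(\nabla P_V)(U)$. So the left-hand side is at most $C(M)\|G\|_2|w|_R+o(1)$ in modulus. The right-hand side is at least $c(M)\|G\|_2^2-C(M)\|G\|_4^2|w|_R-o(1)$. By (\ref{rad}) and $|\bar t|\le1$, we obtain $|\bar t|\le C(M)\lim|w|_R$. This proves (\ref{b2}).

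\smallskip
{\it Step (iii): Counting.} Put $K=10(1+K_0)$. Choose a neighborhood $\mathcal O$ of the fixed datum so small that all data in it have three properties. They are within $1/j$ of it in $(t,L)$; they satisfy $\|LP_V-L_0P_{V_0}\|_{C^n}<1/n$; and $(a,R)$ is $j$-typical for $\mu_0$ for all large $R$. For an integer $R_1$, let $\mathcal O(R_1)$ be the subset on which the last property holds for all $R\ge R_1$. By the Lindel\"of property, countably many sets of this kind cover all the data in the slice.

Let $R\ge R_1$, and let $S\subset\mathcal O(R_1)$ have $\dist_R$-diameter at most $\eta$. We claim that $S$ contains at most $N=N(M,n)$ points with mutual distances at least $\eta/8$. Otherwise, by the pigeonhole principle in the coefficient space of $\mathcal L_M$, there are $n$ such points with $R|L-L'|\le\eta/100$ for each pair. Then (\ref{b2}) gives $|w|_R\ge\eta/K$ for each pair. Together with (\ref{b1}), this shows that $(\mu_0,L_0P_{V_0})$ is $(\eta,K)$-crowded at level $n$, contrary to the definition of a datum.

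Consequently $S$ is covered by $N$ subsets of $\dist_R$-diameter at most $\eta/4$. By (\ref{b3}), their $\dist_{(1+\ve)R}$-diameter is at most $\eta$. The set $\mathcal O(R_1)$ is totally bounded for $\dist_{R_1}$. By induction, for $R=(1+\ve)^sR_1$ it is covered by $CN^s$ sets of $\dist_R$-diameter at most $\eta$. On each of them $t$ varies by at most $\eta/R$. Thus the corresponding set of $t$ has upper box dimension at most $\beta=\log N/\log(1+\ve)$. \qed

\begin{thebibliography}{99}

\bibitem{ABL} M.~Ab\'ert, N.~Bergeron, E.~Le Masson, Eigenfunctions and random waves in the Benjamini--Schramm limit, arXiv:1810.05601.

\bibitem{Be} M.V.~Berry, Regular and irregular semiclassical wavefunctions, {\it J. Phys. A} {\bf 10} (1977), 2083--2091.

\bibitem{Bj} M.~Bj\"orklund, Completely positive entropy and Fourier central limit theorems for stationary random measures, arXiv:2608.22342.

\bibitem{BPT} C.~Boldrighini, A.~Pellegrinotti, L.~Triolo, Convergence to stationary states for infinite harmonic systems, {\it J. Stat. Phys.} {\bf 30} (1983), 123--155.

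\bibitem{DR} G.~De Philippis, F.~Rindler, On the structure of $\mathcal A$-free measures and applications, {\it Ann. of Math.} {\bf 184} (2016), 1017--1039.

\bibitem{DK} T.V.~Dudnikova, A.I.~Komech, On the convergence to a statistical equilibrium in the crystal coupled to a scalar field, {\it Russ. J. Math. Phys.} {\bf 12} (2005), 301--325.

\bibitem{DKS} T.V.~Dudnikova, A.I.~Komech, H.~Spohn, On the convergence to statistical equilibrium for harmonic crystals, {\it J. Math. Phys.} {\bf 44} (2003), 2596--2620.

\bibitem{ES} G.L.~Eyink, H.~Spohn, Space-time invariant states of the ideal gas with finite number, energy, and entropy density, in: {\it On Dobrushin's Way}, Amer. Math. Soc. Transl. Ser. 2, vol. 198, 2000.

\bibitem{FS} C.~Foia\c{s}, \c{S}.~Str\u{a}til\u{a}, Ensembles de Kronecker dans la th\'eorie ergodique, {\it C. R. Acad. Sci. Paris} {\bf 267} (1968), A166--A168.

\bibitem{Ge} P.~G\'erard, Microlocal defect measures, {\it Comm. Partial Differential Equations} {\bf 16} (1991), 1761--1794.

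\bibitem{GLPS} F.~Golse, P.-L.~Lions, B.~Perthame, R.~Sentis, Regularity of the moments of the solution of a transport equation, {\it J. Funct. Anal.} {\bf 76} (1988), 110--125.

\bibitem{HSY} B.R.~Hunt, T.~Sauer, J.A.~Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, {\it Bull. Amer. Math. Soc.} {\bf 27} (1992), 217--238.

\bibitem{LL} O.E.~Lanford III, J.L.~Lebowitz, Time evolution and ergodic properties of harmonic systems, in: {\it Lecture Notes in Physics} {\bf 38}, Springer, 1975, 144--177.

\bibitem{Pa} J.~Parcet, Pseudo-localization of singular integrals and noncommutative Calder\'on--Zygmund theory, {\it J. Funct. Anal.} {\bf 256} (2009), 509--593.

\bibitem{Par} F.~Parreau, On the Foia\c{s} and Stratila theorem, arXiv:2312.07968.

\bibitem{Pe} G.K.~Pedersen, {\it $C^*$-Algebras and Their Automorphism Groups}, Academic Press, 1979.

\bibitem{SL} H.~Spohn, J.L.~Lebowitz, Stationary non-equilibrium states of infinite harmonic systems, {\it Comm. Math. Phys.} {\bf 54} (1977), 97--120.

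\end{thebibliography}

\end{document}
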